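\documentclass{article}
\usepackage{amsmath,amssymb,amscd,tikz}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cb}{\overline{C}}
\newcommand{\mo}{\mathbf 1}
\newcommand{\ot}{\otimes}

\newcommand{\sV}{\draw(-.3,0)--(-.3,.8) (.3,0)--(.3,.8);}
\newcommand{\sH}{\draw(-.3,0)arc(180:0:.3) (-.3,.8)arc(180:360:.3);}
\newcommand{\sC}{\draw(-.3,0)arc(180:0:.3);}
\newcommand{\sX}{\draw(.3,0)--(-.3,.8) (-.3,0)--(-.08,.29) (.08,.51)--(.3,.8);}
\newcommand{\pict}[1]{\begin{tikzpicture}[baseline=-.5ex,scale=.6,thick]
  \draw(-.8,0)--(.8,0);#1\end{tikzpicture}}
\newcommand{\dia}[2]{\pict{%
  \draw(-.3,.1)--(-.3,.3) (.3,.1)--(.3,.3) (-.3,-.1)--(-.3,-.3) (.3,-.1)--(.3,-.3);
  \begin{scope}[yshift=.3cm]#1\end{scope}
  \begin{scope}[yshift=-1.1cm]#2\end{scope}}}

\title{\bf A short proof of the invariance\\ of Khovanov homology}
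\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Khovanov [Kh] attached to each plane diagram $D$ of an oriented link a complex
$C(D)$ of graded $\Z[c]$-modules, which lifts Kauffman's state sum [Ka] for the
Jones polynomial. His main theorem says that the cohomology of $C(D)$ depends, up
to isomorphism, only on the link.

For the state sum, the third Reidemeister move costs nothing once the second is
known. For complexes there is an extra step. The two sides of the third move are
cones of maps between equivalent complexes, and one must show that the maps agree
as well. All the proofs known to us do this, or something equivalent, by a
computation in the cube of resolutions.

We give a proof, over $\Z[c]$, in which that computation is absent. To push an arc
under a strand $\ell$, first create a small circle lying across $\ell$, and then
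join it to the arc by a saddle. The first step is a chain map $\eta$ that does not
depend on the side of $\ell$ from which the arc comes. As a result, the two maps to
be compared in the third move are $\xi_p\xi_r\eta$ and $\xi_r\xi_p\eta$, where
$\xi_p$ and $\xi_r$ are saddles on opposite sides of $\ell$. They are equal because
disjoint saddles commute, which is the fact that makes $C(D)$ a complex in the
first place.

{\it Outline of the paper.} Sections~\ref{prelim} and \ref{diagrams} recall the
definitions and state the theorem. Section~\ref{transf} contains the proof.
Section~\ref{conseq} records the Euler characteristic and deduces the other two
invariance theorems of [Kh], for $c=0$ and for $(1,1)$-tangles.

{\it Relation to earlier work.} The proof in [Kh, \S5] splits the complexes of the
second and third moves into three summands each, using auxiliary cobordisms.
Bar-Natan [BN1, \S3.5], working with $c=0$, treats the first two moves by short
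cancellations. For the third he proves the second move over again, with a map built
from an inverse of the comultiplication, and then compares two reduced cubes.
In [BN3], and for the odd theory in [ORS, \S3], both eight-vertex cubes are reduced
to a common smaller complex. The arguments of [Ba] and [LNS] use a six-crossing form
of the move instead.

The closest proof to ours is the one in [BN2, \S4.3]. It shows by explicit
homotopies that the second move is a strong deformation retraction, writes the two
sides of the third move as cones, and then computes and compares the resulting maps.
We take the use of cones from [BN2] and the cancellations for the first two moves
from [BN1]. Our map for the second move is, up to sign, Khovanov's. Factorizations
of Reidemeister maps into births, moves on unlinks and saddles were used by Baldwin,
Hedden and Lobb [BHL, \S4], who assume the invariance of Khovanov homology and
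transfer it to other theories.

What we add is the factorization through the single two-sided map $\eta$, and the
deduction of the third move from it. For that move we list no eight-vertex cube,
cancel nothing, compute no map and check no sign. This work has not been moved
elsewhere. That $\eta$ is a chain map is the identity $z-z=0$, and this replaces the
usual check that the map of the second move is a chain map. The rest of the proof
consists of four cancellations, one for each curl and two for the second move.
No homotopies or local relations between cobordisms are needed.

\section{Preliminaries}\label{prelim}

\subsection{The algebra $A$ and saddles}

Let $R=\Z[c]$ with $\deg c=2$. Tensor products are over $R$ unless marked otherwise.
Let $A=R[X]/(X^2)$, with multiplication $m$ and unit $\mo$, graded as an $R$-module
by $\deg\mo=1$ and $\deg X=-1$. Its comultiplication is
\begin{equation}\label{delta}
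\Delta(t)=X\ot(\mo+cX)t+\mo\ot Xt .
\end{equation}
Both $m$ and $\Delta$ have degree $-1$.

For a collection $S$ of disjoint circles in the plane, let $F(S)$ be the tensor
product of copies of $A$, one for each circle. A \emph{saddle} takes a disk meeting
$S$ in two arcs and reconnects their four ends in the other planar way. It merges
two circles or splits one, and it acts on $F(S)$ by $m$ or $\Delta$ on the factors
concerned. The construction rests on the following property.
\begin{equation}\label{commute}
\mbox{Saddles in disjoint disks induce commuting maps.}
\end{equation}
To see it, put $\epsilon(\mo)=-c$ and $\epsilon(X)=1$. The bases $(X,\mo)$ and
$(\mo+cX,X)$ are dual for the form $\epsilon(tt')$, so $A$ is a commutative
Frobenius algebra with comultiplication (\ref{delta}). Any such algebra defines a
symmetric monoidal functor on oriented two-dimensional cobordisms, taking the two
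pairs of pants to $m$ and $\Delta$ [Ko, \S3.6]. The two orders of a pair of disjoint
saddles give the same cobordism.

\subsection{Complexes}

Our complexes are bigraded, by cohomological and internal degree, and $d$ has
bidegree $(1,0)$. Given chain maps $g:M_k\to M_{k+1}$ of bidegree $(0,-1)$ with
$gg=0$, we write
\[ [\,M_0\to M_1\to\cdots\to M_n\,] \]
for the total complex. In it the bidegrees of $M_k$ are raised by $(k,k)$, and the
differential of $z\in M_k^i$ is $dz+(-1)^ig(z)$. The complex $[M_0\to M_1]$ is
acyclic if the arrow is bijective. If $f:M\to M_0$ is a quasi-isomorphism of
bidegree $(0,0)$, then by the five lemma so is
\begin{equation}\label{five}
(f,\mathrm{Id}):\ [\,M\xrightarrow{gf}M_1\,]\longrightarrow[\,M_0\xrightarrow{g}M_1\,].
\end{equation}

\section{Diagrams}\label{diagrams}

\subsection{Reidemeister moves}\label{moves}

The \emph{$0$-resolution} of a crossing joins each end of the lower strand to the
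end of the upper strand that follows it counterclockwise. The other smoothing is
the \emph{$1$-resolution}. In an oriented diagram a crossing is \emph{positive} if
its $0$-resolution respects the orientations, and \emph{negative} otherwise.

By Reidemeister's theorem [Re], two diagrams of the same oriented link are connected
by plane isotopies and the following moves and their inverses, with arbitrary
orientations of the strands.
\begin{itemize}
\item[I.] Add a left-twisted curl, one whose $0$-resolution splits off a circle.
\item[II.] Add a right-twisted curl, one whose $1$-resolution splits off a circle.
\item[III.] (Tangency move.) Push an arc under a neighbouring strand $\ell$.
\item[IV.] (Triple point move.) Two strands run north to south under a horizontal
strand $\ell$. Slide a crossing between them from the north of $\ell$ to the south:
\[ \dia{\sX}{\sV}\quad\longleftrightarrow\quad\dia{\sV}{\sX} \]
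\end{itemize}
As usual, one kind of crossing suffices in IV. We take the kind whose
$1$-resolution is a pair of vertical arcs. To slide a crossing of the other kind,
create two opposite crossings south of $\ell$ by III, with the allowed kind nearer
to $\ell$. Slide that one north, and cancel it against the given crossing by III.

\subsection{The complex of a diagram}

Let $D$ be a diagram with set of crossings $I$. For $J\subset I$, let $D(J)$ be
obtained by taking the $1$-resolution at the crossings in $J$ and the $0$-resolution
at the others. Let $e_J$ be the product of the elements of $J$, in some order, in
the exterior algebra on $I$. Write $\xi_a$ for the saddle that changes the
resolution at $a$ from $0$ to $1$. Put
\[
\Cb(D)=\bigoplus_{J\subset I}e_J\,F(D(J)),\qquad
d(e_Jz)=\sum_{a\notin J}(e_J\wedge a)\,\xi_a(z),
\]
where $e_Jz$ has bidegree $(|J|,|J|+\deg z)$. By (\ref{commute}), $d^2=0$. This
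complex does not involve an orientation of $D$.

If $D$ is oriented, with $x$ negative and $y$ positive crossings, let $C(D)$ be
$\Cb(D)$ with
\begin{equation}\label{shift}
(-x,\ y-2x)
\end{equation}
added to all bidegrees. This is the complex of [Kh, \S4.2]. (There $d$ is also
multiplied by $(-1)^x$, which gives an isomorphic complex.) Its cohomology groups
$H^i(D)$ are graded $R$-modules.

\begin{theorem}[Khovanov]\label{main}
If $D$ and $D'$ are diagrams of the same oriented link, then $H^i(D)\cong H^i(D')$
as graded $R$-modules for every $i$. Moreover, $C(D)$ and $C(D')$ are homotopy
equivalent as complexes of graded $R$-modules.
\end{theorem}

\subsection{Saddle maps}

A saddle on a diagram, made away from the crossings, acts on every resolution. By
(\ref{commute}) it gives a chain map of bidegree $(0,-1)$ between the complexes
$\Cb$, and such maps commute when their disks are disjoint.

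Choose one crossing $a$, or two crossings $a,b$, and record their resolutions by
subscripts. Writing the chosen letters first in each $e_J$ gives, respectively,
\begin{align}
\Cb(D)&=[\,\Cb(D_0)\xrightarrow{\xi_a}\Cb(D_1)\,],\label{one}\\
\Cb(D)&=[\,\Cb(D_{00})\xrightarrow{(\xi_a,\xi_b)}\Cb(D_{10})\oplus\Cb(D_{01})
\xrightarrow{\xi_b-\xi_a}\Cb(D_{11})\,].\label{two}
\end{align}

Suppose two diagrams agree outside a disk, and inside it consist of disjoint arcs
joining the same pairs of boundary points. We identify their complexes by matching
the circles of each resolution that agree outside the disk. If a circle $O$ without
crossings is added to such a diagram $E$ inside the disk, then
$\Cb(E\sqcup O)=A\ot\Cb(E)$.

\begin{lemma}\label{circle}
Let $M=\Cb(E)$. A saddle $m:A\ot M\to M$ that merges $O$ with any arc satisfies
$m(\mo\ot z)=z$. A saddle $\Delta:M\to A\ot M$ that splits $O$ off any arc induces a
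bijection $M\to(A\ot M)/(\mo\ot M)$.
\end{lemma}

\emph{Proof:} The first claim holds because $\mo$ is the unit. By (\ref{delta}), the
second map is $z\mapsto X\ot(\mo+cX)z$, where $\mo+cX$ acts on the factor of the
circle through the given arc. The element $\mo+cX$ has inverse $\mo-cX$. $\square$

\section{Transformations}\label{transf}

Throughout this section $M$ stands for $\Cb(E)$.

\subsection{The two curls}

Let $D$ be obtained from $E$ by adding a curl. The resolution of the new crossing
that respects orientations is the one that splits off a circle.

For a left-twisted curl, $\Cb(D)=[A\ot M\xrightarrow{m}M]$. By Lemma~\ref{circle}
the subcomplex $[\mo\ot M\to M]$ is acyclic. The quotient $X\ot M$ is a copy of $M$
shifted by $(0,-1)$. The new crossing is positive, so (\ref{shift}) cancels this
shift.

For a right-twisted curl, $\Cb(D)=[M\xrightarrow{\Delta}A\ot M]$. By
Lemma~\ref{circle} the quotient by the subcomplex $\mo\ot M$ is acyclic. This
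subcomplex is a copy of $M$ shifted by $(1,2)$. The new crossing is negative, so
again (\ref{shift}) cancels the shift.

In both cases $C(D)$ and $C(E)$ are quasi-isomorphic.

\subsection{A circle across a strand}

Let $\ell$ be a short horizontal arc of a diagram $E$. Form $E^\circ$ by adding a
small circle that passes under $\ell$ at two crossings, $a$ on the left and $b$ on
the right. They are joined by a northern semicircle, a southern semicircle and a
chord of $\ell$.

The chord is attached to the northern semicircle by the $1$-resolution of $a$ and by
the $0$-resolution of $b$. The opposite resolutions attach it to the southern one.
Hence $E^\circ_{10}$ is $E$ with a northern loop, $E^\circ_{01}$ is $E$ with a
southern loop, and $E^\circ_{00}=E^\circ_{11}=E$. Formula (\ref{two}) becomes
\[
\Cb(E^\circ)=[\,M\longrightarrow(A\ot M)\oplus(A\ot M)\longrightarrow M\,],
\]
with second arrow $(u,v)\mapsto m(u)-m(v)$. Define a map into the middle term by
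\begin{equation}\label{eta}
\eta:M\to\Cb(E^\circ),\qquad \eta(z)=(\mo\ot z,\ \mo\ot z).
\end{equation}
The second arrow sends $\eta(z)$ to $z-z=0$. So $\eta$ is a chain map, of bidegree
$(1,2)$.

\subsection{The tangency move}

Let $D$ be obtained from $E$ by pushing an arc $k$ under $\ell$, from either side.
Then $D$ is also obtained from $E^\circ$ by a saddle $\xi$ that joins $k$ to the
semicircle facing it:
\[
\underset{\textstyle E}{\pict{\draw(-.3,-1.1)arc(180:0:.3);}}
\quad\xrightarrow{\ \eta\ }\quad
\underset{\textstyle E^\circ}{\dia{\sC}{\sH}}
\quad\xrightarrow{\ \xi\ }\quad
\underset{\textstyle D}{\dia{\sC}{\sV}}
\]

\begin{prop}\label{tangency}
Whichever side $k$ comes from, $\xi\eta:M\to\Cb(D)$ is a quasi-isomorphism of
bidegree $(1,1)$.
\end{prop}

\emph{Proof:} Suppose $k$ lies to the south. Let $G$ be obtained from $E$ by the
saddle between $k$ and $\ell$, and put $N=\Cb(G)$. In $E^\circ_{01}$ the saddle
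$\xi$ merges the southern loop with $k$, so $D_{01}=E$. In the other three
resolutions it joins $k$ to the arc that replaces $\ell$. Thus $D_{00}=D_{11}=G$ and
$D_{10}=G\sqcup O$, where $O$ is the northern loop, which $\xi$ does not touch.
Therefore
\[
\Cb(D)=[\,N\longrightarrow(A\ot N)\oplus M\longrightarrow N\,],\qquad
\xi\eta(z)=(\mo\ot z',\ z)
\]
for some $z'\in N$. The arrows into and out of $A\ot N$ are $\Delta$ and $m$.

Let $Y$ be the subcomplex formed by $\mo\ot N$ and the last term $N$. It is acyclic
by Lemma~\ref{circle}. Modulo $Y$, the map $\xi\eta$ is the inclusion of the summand
$M$, with cokernel
\[ [\,N\xrightarrow{\Delta}(A\ot N)/(\mo\ot N)\,]. \]
This is also acyclic by Lemma~\ref{circle}, so $\xi\eta$ is a quasi-isomorphism.

If $k$ lies to the north, the two middle summands trade places. Formula (\ref{eta})
is symmetric in them, and the same argument applies with $-m$ in place of $m$.
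$\square$

\medskip
The two new crossings have opposite signs, so (\ref{shift}) changes by $(-1,-1)$.
Hence $C(E)$ and $C(D)$ are quasi-isomorphic.

\subsection{Triple point move}

Let $T$ be the diagram that has the sliding crossing of move IV in \emph{both}
positions, at $p$ north of $\ell$ and at $r$ south of $\ell$. Subscripts now record
the resolutions of $p$ and $r$, with $*$ for an unresolved crossing. The
$1$-resolutions are vertical, so the two sides of the move are $T_{*1}$ and $T_{1*}$.
\[
\underset{\textstyle T}{\dia{\sX}{\sX}}\qquad\quad
\underset{\textstyle T_{*1}}{\dia{\sX}{\sV}}\qquad\quad
\underset{\textstyle T_{1*}}{\dia{\sV}{\sX}}\qquad\quad
\underset{\textstyle T_{00}}{\dia{\sH}{\sH}}
\]

\begin{prop}\label{triple}
The complexes $\Cb(T_{*1})$ and $\Cb(T_{1*})$ are quasi-isomorphic.
\end{prop}

\emph{Proof:} The two $0$-resolutions close the strands between $p$ and $r$ into a
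circle across $\ell$. So $T_{00}=E^\circ$, where $E$ is $T_{00}$ without this circle.
Consider the diagram
\[
\begin{CD}
M @>{\eta}>> \Cb(T_{00}) @>{\xi_p}>> \Cb(T_{10})\\
@. @V{\xi_r}VV @VV{\xi_r}V\\
 @. \Cb(T_{01}) @>{\xi_p}>> \Cb(T_{11}).
\end{CD}
\]
The square commutes by (\ref{commute}). Put $g=\xi_p\xi_r\eta=\xi_r\xi_p\eta$, and
raise the bidegrees of $M$ by $(1,1)$. By Proposition~\ref{tangency}, both
$\xi_r\eta$ and $\xi_p\eta$ are then quasi-isomorphisms of bidegree $(0,0)$. By
(\ref{five}) and (\ref{one}), the complex $[M\xrightarrow{g}\Cb(T_{11})]$ maps
quasi-isomorphically to each of
\[
[\,\Cb(T_{01})\xrightarrow{\xi_p}\Cb(T_{11})\,]=\Cb(T_{*1}),\qquad
[\,\Cb(T_{10})\xrightarrow{\xi_r}\Cb(T_{11})\,]=\Cb(T_{1*}).\quad\square
\]

Any two of the three strands cross with the same sign before and after the move. So
the shift (\ref{shift}) is the same on both sides, and $C(T_{*1})$ and $C(T_{1*})$
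are quasi-isomorphic.

Each of the moves I--IV thus preserves the graded modules $H^i(D)$ up to isomorphism.
All the complexes used are bounded complexes of free graded $R$-modules, and a
quasi-isomorphism between such complexes is a homotopy equivalence.
Theorem~\ref{main} is proved. $\square$

\section{Consequences}\label{conseq}

\subsection{The Euler characteristic}

As a graded abelian group, $A^{\ot n}$ has rank $(q+q^{-1})^n/(1-q^2)$. Let $n(J)$ be
the number of circles in $D(J)$, and $H^{i,j}(D)$ the degree $j$ part of $H^i(D)$.
The definition of $C(D)$ gives
\[
(1-q^2)\sum_{i,j}(-1)^iq^j\,\mathrm{rk}\,H^{i,j}(D)
=(-1)^xq^{y-2x}\sum_{J\subset I}(-q)^{|J|}(q+q^{-1})^{n(J)}.
\]
The right side is Kauffman's state sum [Ka] for $q+q^{-1}$ times the Jones polynomial
at $\sqrt t=-q$.

\subsection{The case $c=0$}

Homotopy equivalences survive tensoring with $R/(c)=\Z$. So the bigraded cohomology
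groups of $C(D)\ot\Z$ are link invariants up to isomorphism. This is
[Kh, Theorem~2].

\subsection{$(1,1)$-tangles}

For a diagram $D$ of an oriented $(1,1)$-tangle, form $C(D)$ by treating the open arc
of each resolution as one more circle. Letting $A$ act on the factor of that arc
makes $C(D)$ a bounded complex of free $A$-modules. The maps of Section~\ref{transf}
are $A$-linear, since saddles are $A$-linear and the loops that we create or remove
are never the open arc. Our quasi-isomorphisms are therefore homotopy equivalences
over $A$.

Khovanov's complex with coefficients in a graded $A$-module $P$, normalized by
(\ref{shift}), is $C(D)\ot_AP$ up to a fixed shift. Its cohomology is thus an
invariant of the tangle, up to an isomorphism natural in $P$. This gives
[Kh, Theorem~3].

\end{document}
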